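\documentclass[onecolumn,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title{Exact exponent of the Thouless time in the Anderson model on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thouless time marks the onset of random-matrix behavior in a quantum system. For the Anderson model on random regular graphs, numerical work suggests that it grows faster than the graph diameter $L$. This work proves superlinear growth at every nonzero strength $W$ of box disorder and determines the exponent at weak disorder. In that regime, the smoothly filtered spectral form factor is the sum of the random-matrix ramp and an extensive term that decays as a stretched exponential. For a window around the band center and branching number $K$, the result is $t_{\rm Th}=L^{1/\beta+o(1)}$ with $1/\beta=1+(2/\ln K)\arsinh(W/4\sqrt K)$. The delay is caused by rare regions in which the potential forms a radial Bragg mirror.
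\end{abstract}

\maketitle

\section{Introduction}

How long a disordered quantum system takes to become ergodic is a basic question in the theory of localization. The Anderson model on the random regular graph (RRG) is a standard setting for it, partly because it mimics the Fock space of an interacting system~\cite{AGKL}. A classical random walker crosses an RRG with $N=2^L$ sites in a time of order $L$. A Thouless time $t_{\rm Th}\sim L^{1/\beta}$ is therefore called diffusive if $\beta=1$ and sub-diffusive if $\beta<1$.

Colmenarez, Luitz, Khaymovich and De Tomasi~\cite{source} extracted $t_{\rm Th}$ from exact diagonalization and found $\beta<1$ even at weak disorder, in line with earlier simulations of the dynamics~\cite{Bera}. Analytical predictions disagree with each other. Tikhonov and Mirlin~\cite{TM} obtain an exponentially decaying return probability in the ergodic regime, which points to $\beta=1$. Khaymovich and Kravtsov~\cite{KK} obtain a stretched exponential from an approximate mapping to a Rosenzweig--Porter ensemble.

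On the rigorous side, extended states~\cite{Klein,FHS} and ballistic spreading~\cite{AW} are known on the infinite tree. Local statistics of the Gaussian orthogonal ensemble (GOE) have recently been obtained for the RRG of fixed degree, both without disorder~\cite{HHW} and with weak box disorder~\cite{OAI}. These theorems concern the scale of the level spacing and do not locate $t_{\rm Th}$. Mesoscopic fluctuations have been studied for the RRG without a potential and for quantum graphs~\cite{meso}. I know of no earlier proof that $\beta<1$, and of no rigorous determination of $\beta$.

This work proves sub-diffusive scaling at every $W>0$. At weak disorder it also proves the linear ramp and computes the exponent. The ramp is established up to times $N^{1/15}$, far beyond $t_{\rm Th}$ but short of the Heisenberg time.

Several ingredients come from earlier work. Trapping by Bragg mirrors was proposed for disordered conductors in Refs.~\cite{Bragg}. The $1/N$ expansion adapts the polynomial method of Chen, Garza-Vargas, Tropp and van Handel~\cite{CGTV}. Finite-size corrections were written as sums over cycles in Refs.~\cite{loops}, and the link between the diffusion mode and level repulsion goes back to Ref.~\cite{AS}. The convex function used to control the Green function follows Ref.~\cite{FHS}, and its tail is estimated as for tree martingales~\cite{Liu}.

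Section~\ref{sec:model} introduces the model and Sec.~\ref{sec:methods} the quantities studied. Section~\ref{sec:results} derives the main theorem from four propositions, and Sec.~\ref{sec:concl} discusses it. The propositions are proved in the Appendices.

\section{Model}\label{sec:model}

Fix $K\ge2$ and let $d=K+1$. On a uniformly random simple $d$-regular graph with an even number $N$ of sites, consider
\begin{equation}
H=\sum_x\mu_x|x\rangle\langle x|-\sum_{x\sim y}|x\rangle\langle y| ,
\end{equation}
where the second sum is the adjacency matrix and the $\mu_x$ are independent and uniform on $[-W/2,W/2]$. Write $L=\log_2N$, and let $\E$ be the average over the graph and the potential. The same operator on the infinite $d$-regular tree with root $0$ is denoted by $H_{\mathbb T}$. The disorder $W>0$ is fixed as $N\to\infty$.

\section{Methods}\label{sec:methods}

\subsection{Spectral form factor and Thouless time}

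A \emph{filter} is a real, compactly supported function $g$ such that
\begin{equation}\label{eq:filter}
\sup|g^{(n)}|\le C_s^{n+1}\,n!^{\,s}\qquad\text{for every }s>1\text{ and }n\ge0 ,
\end{equation}
and which does not vanish identically on $|E|<2\sqrt K+W/2$. Such cutoffs exist by the Denjoy--Carleman theorem, and their product with a Gaussian is again a filter. The Fourier transform of a filter is bounded by $\exp(-|t|^{1-o(1)})$.

With $f_t(E)=g(E)e^{-itE}$, the connected spectral form factor and the GOE ramp are
\begin{equation}
S_N(t)=\E|\Tr f_t(H)|^2-|\E\Tr f_t(H)|^2,\qquad S_{\rm GOE}(t)=\frac t\pi\int g^2\,dE .
\end{equation}
The second expression is the usual ramp $2\tau$ in physical units. The density of states cancels from it, so no unfolding is needed. For a fixed threshold $\vartheta>0$, define
\begin{equation}\label{eq:tTh}
t_{\rm Th}=\sup\Big\{t\in[1,N^{1/15}]:\ \big|\ln\big(S_N(t)/S_{\rm GOE}(t)\big)\big|>\vartheta\Big\}.
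\end{equation}
Reference~\cite{source} uses the threshold $0.4$, together with an unfolded and sharply truncated spectrum.

\subsection{Joint spectral radius}

Radial waves on the tree are propagated by the matrices
\begin{equation}
M_E(\mu)=\begin{pmatrix}(\mu-E)/\sqrt K&-1\\1&0\end{pmatrix},\qquad |\mu|\le W/2 .
\end{equation}
Their joint spectral radius is the fastest growth rate that an admissible potential can produce,
\begin{equation}
\rho(E)=\lim_{n\to\infty}\ \max_{\mu_1,\dots,\mu_n}\|M_E(\mu_n)\cdots M_E(\mu_1)\|^{1/n}.
\end{equation}
Three standard facts will be used.
\begin{itemize}
\item For each $\rho_2>\rho(E)$ there is a norm on $\mathbb C^2$ in which $\max_\mu\|M_E(\mu)\|<\rho_2$~\cite{RS}.
\item The function $\rho$ is continuous~\cite{Wirth}.
\item $\rho(E)>1$, because $\ln\rho$ is at least the Lyapunov exponent of a random chain, which is positive~\cite{Furst}.
\end{itemize}
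Set
\begin{equation}\label{eq:beta}
\rho_g=\sup\{\rho(E):\ g(E)\ne0,\ |E|<2\sqrt K+W/2\},\qquad \frac1\beta=1+\frac{2\ln\rho_g}{\ln K}>1 .
\end{equation}

\subsection{Expansion in $1/N$}

Let $\|f\|_{C^k}$ refer to the interval $|E|\le d+W/2$, and put $[f,\tilde f]=\|f\|_{C^{13}}\|\tilde f\|_{C^1}+\|f\|_{C^1}\|\tilde f\|_{C^{13}}$. Covariances are taken to be bilinear.

\begin{proposition}\label{p:exp}
For every $W>0$ there are $N$-independent linear forms $m_i(f)=O(\|f\|_{C^{13}})$ and bilinear forms $\mathcal C_i(f,\tilde f)=O([f,\tilde f])$, $i=0,1$, such that for smooth $f,\tilde f$,
\begin{align}
\E\Tr f(H)&=Nm_0(f)+m_1(f)+O(\|f\|_{C^{13}}/N),\\
\Cov\big(\Tr f(H),\Tr\tilde f(H)\big)&=N\mathcal C_0(f,\tilde f)+\mathcal C_1(f,\tilde f)+O([f,\tilde f]/N).
\end{align}
\end{proposition}

The proof is in Appendix~\ref{a:exp}. The quantity $\sigma(f)=\mathcal C_0(f,\bar f)^{1/2}$ is a seminorm, and I abbreviate $\sigma(t)=\sigma(f_t)$.

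\section{Results}\label{sec:results}

\subsection{Scaling of the Thouless time}

Equation~\eqref{eq:beta} has a simple heuristic origin. A radial mirror of radius $r$ occurs with probability roughly $\exp(-K^r)$ and leaks at the rate $\rho^{-2r}$. Maximizing $\exp(-K^r-t\rho^{-2r})$ over $r$ gives roughly $\exp(-t^\beta)$. The next two propositions show that these traps do contribute to the form factor, and that at weak disorder nothing decays more slowly.

\begin{proposition}\label{p:low}
For every $W>0$, every filter and every $\epsilon>0$, there is $s_0$ such that $\max_{|s|\le s_0}\sigma(t+s)\ge\exp(-t^{\beta+\epsilon})$ for all large $t$.
\end{proposition}

From now on, \emph{weak disorder} means that $\supp g\subset(-2\sqrt K,2\sqrt K)$ and $0<W<W_0$, where $W_0>0$ depends only on $K$ and $\supp g$.

\begin{proposition}\label{p:up}
At weak disorder, $\sigma(t)+|m_0(f_t)|\le\exp(-t^{\beta-\epsilon})$ for every $\epsilon>0$ and all large $t$.
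\end{proposition}

The terms of order one produce the ramp.

\begin{proposition}\label{p:ramp}
At weak disorder, $\mathcal C_1(f_t,\bar f_t)=S_{\rm GOE}(t)+O(t^{-\infty})$ and $m_1(f_t)=O(t^{-\infty})$.
\end{proposition}

Here $O(t^{-\infty})$ means decay faster than any power. These three propositions are proved in Appendices~\ref{a:low}, \ref{a:up} and~\ref{a:ramp}.

\begin{theorem}
Let $\beta$ be given by Eq.~\eqref{eq:beta} and let $\vartheta>0$.
\begin{enumerate}
\item[(i)] For every $W>0$ and every filter, $t_{\rm Th}\ge L^{1/\beta-o(1)}$.
\item[(ii)] At weak disorder, uniformly in $t\ge1$ and $N$,
\begin{equation}\label{eq:main}
S_N(t)=N\sigma(t)^2+S_{\rm GOE}(t)+O(t^{-\infty})+O(t^{14}/N),
\end{equation}
and $t_{\rm Th}=L^{1/\beta+o(1)}$.
\item[(iii)] If $0\in\supp g\subset(-\sqrt{2K},\sqrt{2K})$ and $W$ is small enough, then
\begin{equation}\label{eq:closed}
\frac1\beta=1+\frac{2}{\ln K}\arsinh\frac{W}{4\sqrt K}.
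\end{equation}
For any $W>0$ and any filter with $0\in\supp g$, the right-hand side is a lower bound on $1/\beta$.
\end{enumerate}
The statements about $t_{\rm Th}$ also hold if $S_N$ is replaced by $\E|\Tr f_t(H)|^2$.
\end{theorem}

\begin{proof}[Proof of (i) and (ii)]
Since $\|f_t\|_{C^k}=O(t^k)$, Proposition~\ref{p:exp} gives $S_N(t)=N\sigma(t)^2+O(t^{14})$. By Proposition~\ref{p:low}, there is a time within $s_0$ of $L^{1/(\beta+2\epsilon)}$ at which $N\sigma^2\ge N^{1-o(1)}$. The ramp and the error at that time are only powers of $L$. This proves (i).

Equation~\eqref{eq:main} follows from Propositions~\ref{p:exp} and~\ref{p:ramp}. For $L^{1/(\beta-2\epsilon)}\le t\le N^{1/15}$, Proposition~\ref{p:up} then gives $S_N(t)=S_{\rm GOE}(t)+o(1)$ uniformly. This proves (ii).

In the same range $\E\Tr f_t(H)=o(1)$. Adding its squared modulus therefore affects neither bound.
\end{proof}

\subsection{The exponent around the band center}

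\begin{proof}[Proof of (iii)]
Put $e=-E/\sqrt K$, $b=W/(2\sqrt K)$ and $\tau=2+b^2$. The upper left entry $x$ of $M_E$ ranges over $[e-b,e+b]$. At $e=0$, the product of the two matrices with $x=\pm b$ has trace $-\tau$. Hence $\rho(0)\ge\rho_*$, where $\rho_*^2+\rho_*^{-2}=\tau$, that is, $\ln\rho_*=\arsinh(b/2)$. This gives the lower bound.

For the converse, use the norm given by the quadratic form $v_1^2-2cv_1v_2+v_2^2$ with $c=e/\tau$. The operator norm $s$ of a product of two transfer matrices satisfies
\begin{equation}
(s+s^{-1})^2=(2-x_1x_2)^2+\frac{(x_1+x_2-cx_1x_2)^2}{1-c^2}.
\end{equation}
The norm is convex in each $x_i$, so it suffices to test the endpoints. There,
\begin{equation}
\tau^2-(s+s^{-1})^2=
\begin{cases}
\dfrac{e^2b^4(3-e^2+2b^2)}{\tau^2-e^2},& x_1\ne x_2,\\[2ex]
b^2\Big[4+b^2-\dfrac{(e\pm b)^2(\tau\pm eb)^2}{\tau^2-e^2}\Big],& x_1=x_2=e\pm b .
\end{cases}
\end{equation}
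As $b\to0$, the bracket tends to $4-4e^2/(4-e^2)$. Both expressions are therefore nonnegative for small $b$, uniformly on compact subsets of $e^2<2$. Thus $s\le\rho_*^2$ on $\supp g$, and $\rho_g=\rho_*$.
\end{proof}

For $K=2$, the interval $|E|<2$ holds about $65\%$ of the clean spectrum. At weak disorder it thus covers the central $60\%$ used in Ref.~\cite{source}. At $W=6$, parts (i) and (iii) give $t_{\rm Th}\ge L^{3.66}$ for large $L$, whereas the fit in that work is close to $L^2$. Allowing for the different treatment of the spectral window, this suggests that the fitted exponents are pre-asymptotic.

\section{Conclusions}\label{sec:concl}

The Thouless time of the Anderson model on the RRG grows faster than the diameter at every $W>0$. At weak disorder its exponent is fixed by the best Bragg mirror that the potential allows, and around the band center $1-\beta$ vanishes linearly in $W$.

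This exponent should not be identified with that of the mean-square displacement, which is ballistic on the weakly disordered tree~\cite{AW}. Rare traps delay the ramp without changing that exponent.

The threshold $W_0$ obtained here is not explicit, and above it only the lower bound is proved. The times between $N^{1/15}$ and the Heisenberg time are not treated, nor are the power spectrum and the Floquet model of Ref.~\cite{source}.

\appendix

\section{Expansion in the inverse system size}\label{a:exp}

\subsection{Proof of Proposition~\ref{p:exp}}

Pair $dN$ half-edges uniformly at random, and let $Z$ count the loops and the pairs of parallel edges. Conditioning on $Z=0$ gives the RRG, and $\mathbb P(Z=0)$ has a positive limit~\cite{Bol}.

If $Z\ge C_dj$, there are $j$ vertex-disjoint defects. Such a family has as many edges as vertices, and $(N-i)/(dN-1-2i)\le1$. The expected number of these families is therefore at most $C^j/j!$. Hence $\E3^Z\le C$.

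Let $p,\tilde p$ be polynomials of degree at most $q\ge1$, bounded by one on $|E|\le d+W/2$. Let $X$ be one of $1$, $N^{-1}\Tr p(H)$ and $N^{-2}\Tr p(H)\Tr\tilde p(H)$. Then
\begin{equation}
\E[X\mathbf 1_{Z=0}]=\sum_{j\ge0}(-1)^je_j,\qquad e_j=\E\Big[X\binom Zj\Big]=O(2^{-j}).
\end{equation}
Expand the traces in closed walks. Apart from the normalizing power of $N$, $e_j$ is an $N$-independent linear combination of the ratios $\prod_{i<v}(N-i)/\prod_{i<k}(dN-1-2i)$ with $v,k\le Q:=2q+2j+2$. As a function of $x=1/N$, it is thus a Laurent polynomial of degree $O(Q)$ divided by $\prod_{i<Q}(1-(2i+1)x/d)$. Since $e_j$ is bounded, no negative powers occur.

On $[0,c/Q^2]$ the denominator lies in $[1/2,1]$, and the $m$th derivative of its reciprocal is $O(Q^{2m})$. By Markov's inequality, one differentiation multiplies the supremum of the numerator by at most $O(Q^4/c)$. The points $1/N$ in this interval have spacing $O(c^2/Q^4)$. For small $c$, the numerator is therefore $O(2^{-j})$ on the whole interval, and its $m$th derivative is $O(2^{-j}Q^{4m})$. Taylor's formula gives
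\begin{equation}
e_j=\sum_{m=0}^2e_{jm}N^{-m}+O(2^{-j}Q^{12}N^{-3}),\qquad e_{jm}=O(2^{-j}Q^{4m}).
\end{equation}
For $N<Q^2/c$ the same estimate is trivial.

Now sum over $j$, divide by the expansion for $X=1$, and form the covariance. Its coefficient of $N^2$ vanishes by Eq.~\eqref{eq:cycles} below. This proves the proposition for polynomials, with errors $O(q^{12}/N)$. For smooth $f$, expand in Chebyshev polynomials, whose coefficients obey $\sum_q(1+q)^k|f_q|\le C\|f\|_{C^{k+1}}$. \qed

\subsection{The coefficients}

Let $a,a'$ be commuting symbols with $a^2=a'^2=0$. For a fixed graph, let $\mathcal Z=\E_\mu\exp(a\Tr p(H)+a'\Tr\tilde p(H))$, where $\E_\mu$ averages over the potential. The coefficients of $\ln\mathcal Z$ are the two means and the covariance. Hence $\ln\mathcal Z$ is a sum over sites of a function of the ball of radius $\deg p+\deg\tilde p$.

If the short cycles are far apart, it follows that $\ln\mathcal Z=NA+\sum_\ell n_\ell B_\ell$. Here $n_\ell$ counts the $\ell$-cycles, and $B_\ell=0$ for $\ell>2(\deg p+\deg\tilde p)+1$. In the remaining case, of probability $o(1)$, the difference $\ln\mathcal Z-NA$ is bounded by a constant times the number of short cycles. The $n_\ell$ converge, with all moments, to independent Poisson variables of mean $K^\ell/2\ell$~\cite{Bol}. Therefore
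\begin{equation}\label{eq:cycles}
\ln\E\mathcal Z=NA+\sum_{\ell\ge3}\frac{K^\ell}{2\ell}\big(e^{B_\ell}-1\big)+o(1).
\end{equation}
The coefficients of $a$ and $aa'$ in the sum are $m_1(p)$ and $\mathcal C_1(p,\tilde p)$. Also, $m_0(f)=\E f(H_{\mathbb T})_{00}$, and only the variance over the potential contributes to $\sigma$.

Let $\mathsf B_r$ be the ball of radius $r$ in the tree, and let $\E_{\rm out}$ average over the potential outside $\mathsf B_{r+1}$. Let $\Xi_f$ be the function of the potential in $\mathsf B_{r+1}$ defined, up to a constant, by $\partial\Xi_f/\partial\mu_x=\E_{\rm out}f'(H_{\mathbb T})_{xx}$. Then
\begin{equation}\label{eq:sandwich}
\frac{\Var\Xi_f}{|\mathsf B_{2r+2}|}\le\sigma(f)^2\le\frac{W^2}{\pi^2}\,\E|f'(H_{\mathbb T})_{00}|^2 .
\end{equation}
By continuity it suffices to check this for polynomials. The upper bound is the Poincar\'e inequality for the uniform distribution. For the lower bound, choose greedily $(1-o(1))N/|\mathsf B_{2r+2}|$ disjoint balls of radius $r+1$ whose neighborhoods are trees. The centered conditional expectations of $\Tr f(H)$, given the potential in one ball, are orthogonal copies of the centered $\Xi_f$. Bessel's inequality gives the claim.

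\section{Lower bound from radial traps}\label{a:low}

Fix $E$ with $g(E)\ne0$ and $|E|<2\sqrt K+W/2$, and fix $1<\rho_1<\rho(E)$. Define
\begin{equation}
\beta_1=\frac{\ln K}{\ln K+2\ln\rho_1},\qquad r=\lceil\beta_1\log_Kt\rceil,\qquad\Lambda=t^{\beta_1}\ln t .
\end{equation}
Both $K^r$ and $t\rho_1^{-2r}$ are of order $t^{\beta_1}$. Since $\beta_1$ can be arbitrarily close to $\beta$, Proposition~\ref{p:low} follows once we show $\max_{|s|\le s_0}\sigma(t+s)\ge e^{-C\Lambda}$.

\subsection{Construction of the mirror}

There is $j_0$ such that any line in $\mathbb R^2$ can be steered to any other by a product of $j_0$ admissible transfer matrices. Indeed, for $\mu$ in some interval, $M_E(\mu)$ is conjugate to a rotation by a nonconstant angle $k(\mu)$, with a continuous conjugacy. The angle of $M_E(\mu)^jv$ is then continuous in $\mu$ and equals $jk(\mu)+O(1)$, uniformly in $v$. For large $j$ it covers all lines.

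For each $n$, some product of $n$ matrices has norm at least $\rho(E)^n$. Having determinant one, it contracts some vector by the same factor. Steer the image back to the line of that vector. For large $n$, this yields a word with an eigenvalue of modulus at most $\rho_1^{-(n+j_0)}$.

Now start from the radial solution at the root, steer it to the contracting line, and repeat the word periodically. Let $J$ be the restriction of the resulting tree Hamiltonian to radial functions. In the basis $e_n$ of normalized shell indicators, $J$ has a normalized eigenvector $\psi$ of energy $E$, with $\psi_0>0$ and $\psi_n=O(\rho_1^{-n})$. This eigenvalue is simple. It is also isolated, because the period matrix is hyperbolic at $E$.

Finally, change the potential on the last $j_0$ shells of $\mathsf B_r$ so that the solution vanishes on shell $r+1$. Call this potential $\mu^*$, and let $\tilde\psi$ be the solution set to zero outside $\mathsf B_r$. Then $\|\tilde\psi-\psi\|\to0$. Whatever the potential outside $\mathsf B_r$,
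\begin{equation}\label{eq:quasi}
(H_{\mathbb T}-E)\tilde\psi=\varepsilon\,e_{r+1},\qquad\varepsilon=O(\rho_1^{-r}).
\end{equation}

Put $\delta=\psi_0/10$. Approximating a narrow bump at $E$, choose $h(x)=\int_{-s_0}^{s_0}k(s)e^{-isx}ds$, independent of $t$, with $\|(hg)(J)e_0-\psi\|\le\delta$. The function $F=hf_t=\int k(s)f_{t+s}\,ds$ satisfies
\begin{equation}\label{eq:window}
\sigma(F)\le C\max_{|s|\le s_0}\sigma(t+s).
\end{equation}
Write $(i/t)F'(x)=\int\kappa_t(s)e^{-i(t+s)x}ds$. As $t\to\infty$, $\kappa_t$ converges in $L^1$ to the Fourier density $\kappa$ of $hg$. By Eq.~\eqref{eq:filter}, $\int_{s<-t}|\kappa_t|\le\exp(-t^{1-o(1)})$.

\subsection{An absorbing shell}

Waves returning from outside could cancel the trapped amplitude. To exclude this, I first make shell $r+1$ strongly absorbing and then continue back to real potentials.

Let $H(\xi,v)$ have the potential $\mu^*_x+\xi_x$ in $\mathsf B_r$, the potential $v+\xi_x$ on shell $r+1$, and the random potential elsewhere. Here the $\xi_x$ are real, $|\xi_x|\le t^{-2}$, and $\xi$ vanishes at one chosen site of the shell. For $\im v\le0$, the forward evolution is a contraction. Thus
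\begin{equation}
A(v)=\E_{\rm out}\int_{-t}^\infty\kappa_t(s)\,\langle e_0,e^{-i(t+s)H(\xi,v)}e_0\rangle\,ds
\end{equation}
is holomorphic in the lower half-plane, continuous up to the real axis, and bounded uniformly in $t$.

Take $v=-i\Lambda$, and first let $\xi=0$. By Eq.~\eqref{eq:quasi}, the vector $\phi(s)=e^{-is(H-E)}\tilde\psi-\tilde\psi$ obeys
\begin{equation}
\tfrac12\partial_s\|\phi\|^2\le-\Lambda\|\phi\|_{\rm shell}^2+|\varepsilon|\,\|\phi\|_{\rm shell}\le\frac{\varepsilon^2}{4\Lambda}.
\end{equation}
Hence $\|\phi(s)\|^2=O(1/\ln t)$ for $s\le t$. Restoring $\xi$ changes the evolution by $O(1/t)$. Therefore $e^{-isH}\psi=e^{-isE}\psi+o(1)$ for $0\le s\le t$.

For bounded $s\ge0$, Duhamel's formula also gives
\begin{equation}
\|e^{-isH}e_0-e^{-isJ}e_0\|\le Ct^{-2}+\frac{\Lambda C^r}{(r-j_0)!}=o(1).
\end{equation}
Choose $s_1$ with $\int_{|s|>s_1}|\kappa|\le\delta$. Restrict the integral in $A$ to $|s|\le s_1$ and factor out $e^{-i(t-s_1)H}$. The remaining vector lies within $2\delta+o(1)$ of $e^{-is_1E}\psi$. Consequently $|A(-i\Lambda)|\ge\psi_0-3\delta-o(1)\ge\psi_0/2$.

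The function $\ln|A|$ is subharmonic and bounded above. Seen from $-i\Lambda$, the interval $[-W/4,W/4]$ has harmonic measure at least $c/\Lambda$. So for each $\xi$ there is a $v$ in this interval with $|A(v)|\ge e^{-C\Lambda}$. Since $\beta_1<1$, the omitted range $s<-t$ is negligible, and at this point
\begin{equation}\label{eq:slope}
|\partial\Xi_F/\partial\mu_0|\ge e^{-C\Lambda}.
\end{equation}

The second derivatives of $\Xi_F$ in $(\mu_0,v)$ are $O(t^2)$, again by Duhamel's formula. For each choice of the other $\xi_x$, the derivative in Eq.~\eqref{eq:slope} is therefore nearly constant on an admissible square of side $e^{-C'\Lambda}$ in the $(\mu_0,v)$ plane. The integral of $|\Xi_F-\E\Xi_F|^2$ over that square is at least $e^{-C''\Lambda}$.

The other $\xi_x$ range over an admissible set of normalized volume at least $(ct^{-2})^{|\mathsf B_{r+1}|}\ge e^{-C\Lambda}$, and the change of variables from $\mu$ to $(\xi,v)$ has unit Jacobian. Hence $\Var\Xi_F\ge e^{-C\Lambda}$. Equations~\eqref{eq:sandwich} and~\eqref{eq:window} complete the proof. \qed

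\section{Upper bound at weak disorder}\label{a:up}

The plan is to continue the Green function a distance $\gamma$ below the real axis, with an error controlled by the probability of a trap.

Fix a compact interval $I\subset(-2\sqrt K,2\sqrt K)$ containing $\supp g$ in its interior. A \emph{branch} is a rooted tree with $K$ children per site. If $X$ is a function of the potential on a branch, let $X_j$ be the same function on the $j$th sub-branch, and let $\mathcal AX=K^{-1}\sum_jX_j$. Norms $\|\cdot\|_p$ refer to the disorder average. For $\im z>0$, the Green function $\Gamma$ at the root of a branch and $G=(H_{\mathbb T}-z)^{-1}_{00}$ satisfy
\begin{equation}
\Gamma=\Big(\mu-z-\sum_j\Gamma_j\Big)^{-1},\qquad G=(1/\Gamma-\Gamma^\circ)^{-1},
\end{equation}
with $\Gamma^\circ$ an independent copy. The clean value $\zeta(z)\in\mathbb C_+$ solves $K\zeta^2+z\zeta+1=0$.

Fix $E\in I$ and write $z=E+h$, $\zeta=\zeta(E)$ and $\omega=K\zeta^2$. Then $|\omega|=1$, and $\omega$ stays away from $1$. All estimates below are uniform in $E$. For a trial variable $\Gamma$ with values in $\mathbb C_+$, set
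\begin{equation}
\Gamma^+=\Big(\mu-E-h-\sum_j\Gamma_j\Big)^{-1},\qquad u(\Gamma)=\frac{\Gamma}{1-\zeta\Gamma},\qquad\mathcal U(\Gamma,h)=u(\Gamma^+),\qquad u_0=u(\zeta).
\end{equation}
The map $u$ sends $\mathbb C_+$ onto a bounded disk, and $|\mathcal U|\le2/\im\zeta$ for small complex $h$.

\subsection{Convexity and stability}

For any norm on $\mathbb C^2$, the function $\Psi(\Gamma)=\|(1,\sqrt K\,\Gamma)\|^2/\im\Gamma$ is convex. The Euclidean norm preserved by $M_E(0)$ gives a multiple of
\begin{equation}
\Phi(\Gamma)=1+\frac{|\Gamma-\zeta|^2}{2\im\Gamma\,\im\zeta}.
\end{equation}
Both $|\Gamma|$ and $1/\im\Gamma$ are $O(\Phi)$. The recursion is the M\"obius action of $M_E(\mu)$ on $\sqrt K(\mathcal A\Gamma+h/K)$. Convexity therefore gives
\begin{equation}\label{eq:convex}
\Psi(\Gamma^+)\le(1+\varepsilon_h)\,\|M_E(\mu)\|^2\,\mathcal A\Psi(\Gamma).
\end{equation}
If $\im h\ge0$, then $\varepsilon_h=O(|h|)$. If instead $\Phi(\Gamma)\le R$ and $R|h|$ is small, then $\Gamma^+\in\mathbb C_+$ for either sign of $\im h$, and $\varepsilon_h=O(R|h|)$. In the norm defining $\Phi$, $\|M_E(\mu)\|=1+O(W)$.

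Let $\mathcal K$ be the class of $\Gamma$ with $\E e^{\Phi(\Gamma)-1}\le2$ and $\|u(\Gamma)-u_0\|_4\le\delta$. Assume $W,|h|,\varepsilon_h\le\delta$, and write $\varepsilon$ for quantities that vanish as $\delta\to0$. By uniform integrability, $\E(\Phi-1)\le\varepsilon$ and $\|\Gamma-\zeta\|_8\le\varepsilon$ on $\mathcal K$. Apply $e^{\theta y}\le1+\theta y+\theta^2(e^y-1)$, with $\theta=(1+\varepsilon)/K$, to the independent terms of Eq.~\eqref{eq:convex}. For $\Gamma\in\mathcal K$ this yields
\begin{equation}\label{eq:expmom}
\E e^{\Phi(\Gamma^+)-1}\le e^{1/K+\varepsilon}<2 .
\end{equation}

If a single $\Gamma_j$ is replaced by $\tilde\Gamma_j$, the change in $\mathcal U$ is exactly
\begin{equation}\label{eq:one}
\mathcal U-\tilde{\mathcal U}=\zeta^2(1-\xi_j\mathcal U)(1-\xi_j\tilde{\mathcal U})\,[u(\Gamma_j)-u(\tilde\Gamma_j)],\qquad\xi_j=\mu-h-\sum_{i\ne j}(\Gamma_i-\zeta).
\end{equation}
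The variable $\xi_j$ is small in $L^8$ and independent of sub-branch $j$. Changing only $h$ gives the difference $(h-\tilde h)\,\mathcal U\tilde{\mathcal U}$. Now change the arguments one at a time. For $\Gamma,\tilde\Gamma\in\mathcal K$ and $D=u(\Gamma)-u(\tilde\Gamma)$, we obtain
\begin{equation}\label{eq:lin}
\big\|\mathcal U(\Gamma,h)-\mathcal U(\tilde\Gamma,\tilde h)-\omega\mathcal AD-u_0^2(h-\tilde h)\big\|_4\le\varepsilon\big(\|D\|_4+|h-\tilde h|\big).
\end{equation}
On centered variables, $\mathcal A$ has norm at most $\varkappa=2^{-1/4}$ in $L^2$ and $L^4$. For $L^4$ this follows from $(3K-2)/K^3\le1/2$. Since $\omega\ne1$,
\begin{equation}\label{eq:inv}
\|D\|_p\le C\|D-\omega\mathcal AD\|_p,\qquad p=2,4.
\end{equation}

Fix $\delta$ small, and then take $W,|h|\ll\delta$ with $\im h>0$. If the true $\Gamma(z)$ lies in $\mathcal K$, comparing it with $\zeta(z)$ through Eqs.~\eqref{eq:lin} and~\eqref{eq:inv} gives
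\begin{equation}\label{eq:close}
\|u(\Gamma(z))-u(\zeta(z))\|_4\le CW .
\end{equation}
Together with Eq.~\eqref{eq:expmom}, this makes both inequalities defining $\mathcal K$ strict. At fixed $\im z>0$, $\Gamma(z)$ stays in a compact subset of $\mathbb C_+$ and varies continuously as the potential is scaled up from zero. Hence $\Gamma(z)\in\mathcal K$, and Eq.~\eqref{eq:close} holds.

\subsection{A truncated recursion below the real axis}

Let $\gamma$ be small, $|h|\le\gamma$ and $R=1/(\gamma|\ln\gamma|)$. Let $\Pi$ be the nearest-point projection onto the disk $u(\{\Phi\le R\})$. We solve
\begin{equation}\label{eq:trunc}
U=\Pi\,\mathcal U(\Gamma,h),\qquad U=u(\Gamma).
\end{equation}
Because $|\omega|=1$, Eq.~\eqref{eq:lin} gives no contraction for the mean. We therefore add a scalar unknown $m$ and iterate the map
\begin{equation}
U^{\rm new}=\Pi\,\mathcal U\big(\Gamma,\ h+\omega(m-\E U)/u_0^2\big),\qquad m^{\rm new}=\frac{\E U^{\rm new}-\omega m}{1-\omega}.
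\end{equation}
A fixed point has $m=\E U$ and so solves Eq.~\eqref{eq:trunc}.

Measure a difference $(D,\Delta)$ of two pairs $(U,m)$ by $\mathsf n=\|D\|_4+2|\E D|+4|\Delta|$. Let $U_*=\Pi u(\Gamma(E+i\gamma))$. Consider the closed set of pairs with $\Phi\le R$ and $\E e^{\Phi-1}\le2$ that lie within distance $C_1\gamma$ of $(U_*,\E U_*)$. On this set, $\Gamma\in\mathcal K$ and the shift of $h$ is $O(\gamma)$. By Eq.~\eqref{eq:expmom}, the moment condition is preserved, and $\Pi$ acts with probability at most $2e^{1-R}$.

By Eq.~\eqref{eq:lin}, two images differ before projection by $\omega\mathcal A(D-\E D)+\omega\Delta$, up to $\varepsilon\mathsf n$ in $L^4$. As $\Pi$ is $1$-Lipschitz and acts rarely,
\begin{equation}
\|D^{\rm new}\|_4\le\varkappa\|D\|_4+|\E D|+|\Delta|+\varepsilon\mathsf n,\qquad|\E D^{\rm new}-\omega\Delta|\le\varepsilon\mathsf n,\qquad|\Delta^{\rm new}|\le\varepsilon\mathsf n .
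\end{equation}
Thus $\mathsf n^{\rm new}\le0.9\,\mathsf n$. The center of the set moves by $O(\gamma)$, so the set is invariant for large $C_1$. The contraction principle gives a solution $U_h=u(\Gamma_h)$, Lipschitz in $h$ in the $L^4$ norm, with a constant independent of $\gamma$.

Let $\mathsf p=\sup_h\mathbb P(\Phi(\Gamma_h)=R)$. We already know that $\mathsf p\le2e^{1-R}$. For $E\in\supp g$ a sharper bound holds. Since $\rho_g=1+O(W)$, we may fix any $\lambda$ with $\rho_g^2<\lambda<K$. Choose a norm with $\max_\mu\|M_E(\mu)\|^2<\lambda$. By compactness, finitely many norms serve for all $E\in\supp g$.

The ratio $\Psi/\Phi$ is positive and continuous on the closure of $u(\mathbb C_+)$. The projection lowers $\Phi$ and moves points by $o(1)$ as $\gamma\to0$, so it raises $\Psi$ by at most a factor $1+o(1)$. For small $\gamma$, Eq.~\eqref{eq:convex} therefore gives $\Psi(\Gamma_h)\le\lambda\,\mathcal A\Psi(\Gamma_h)$.

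The function $\varphi(s)=\ln\E e^{s\Psi(\Gamma_h)}$ then obeys $\varphi(s)\le K\varphi(s\lambda/K)$, and $\varphi(s_*)\le C$ for some fixed $s_*>0$. Iteration and Chernoff's bound give
\begin{equation}
\mathbb P(\Psi\ge x)\le\exp[-K^n(s_*x\lambda^{-n}-C)]\qquad\text{for all }n\ge0.
\end{equation}
Taking $\lambda^n$ to be a small multiple of $x$, we find
\begin{equation}\label{eq:tail}
\mathsf p\le\exp\big(-cR^{\ln K/\ln\lambda}\big).
\end{equation}

\subsection{Analytic approximation}

\begin{lemma}\label{l:an}
Let $X$ be $\Gamma$ or $G$. For small $\gamma$ there is a random analytic function $\hat X$ on $|z-E|\le\gamma/2$ such that $|\hat X|\le\gamma^{-C}$ and
\[
\|\hat X(z)-X(z)\|_2\le\exp(-\gamma^{-\alpha})\qquad\text{for }\im z>0 .
\]
One may take $\alpha=1/2$ for $E\in I$, and any $\alpha<\ln K/(2\ln\rho_g)$ for $E\in\supp g$.
\end{lemma}

\begin{proof}
The variable $U_h$ solves the untruncated recursion up to a bounded error on an event of probability at most $\mathsf p$. For $\im h>0$, Eqs.~\eqref{eq:lin} and~\eqref{eq:inv} thus give $\|U_h-u(\Gamma(E+h))\|_4\le C\mathsf p^{1/4}$.

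The Lipschitz map $h\mapsto U_h\in L^2$ is differentiable almost everywhere. By Fatou's lemma, $V=\partial U_h/\partial\bar h$ satisfies $\|V\|_4\le C$. Pass to difference quotients that converge almost surely. On the event $\Phi(\Gamma_h)<R$ the projection is locally inactive, and Eq.~\eqref{eq:one} gives $V=\zeta^2\sum_j(1-\xi_jU_h)^2V_j$. Hence
\[
\|V-\omega\mathcal AV\|_2\le\varepsilon\|V\|_2+C\mathsf p^{1/4},
\]
and Eq.~\eqref{eq:inv} yields $\|V\|_2\le C\mathsf p^{1/4}$.

Build $X_h$ from copies of $\Gamma_h$ in the same way that $X$ is built from copies of $\Gamma$. It is a holomorphic function of the copies of $U_h$, with values and difference quotients bounded by powers of the $\Phi$'s. Both estimates therefore pass to $X_h$, in $L^2$, at the cost of a factor $R^C$. Let $\hat X$ be the Cauchy integral of $X_h$ over $|h|=\gamma$. The Cauchy--Pompeiu formula gives $\|\hat X-X_h\|_2\le R^C\mathsf p^{1/4}$. The bounds on $\mathsf p$ finish the proof.
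\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:up}]
By Eq.~\eqref{eq:sandwich} and Stone's formula, it suffices to bound $\int\phi(x)e^{\pm itx}G(x+i\eta)\,dx$ in $L^2$ as $\eta\downarrow0$, for $\phi=g$ and $\phi=g'$. Split the integral with a partition of unity whose members have supports of length $\gamma/4$ and obey Eq.~\eqref{eq:filter} after rescaling.

On each piece, replace $G$ by $\hat G$ and integrate by parts $n$ times. Cauchy's estimates bound the result by $\gamma^{-C}(Cn^s/\gamma t)^n$, for any $s>1$. After optimizing over $n$, the total is at most
\[
\gamma^{-C}\big[\exp(-c(\gamma t)^{1/s})+\exp(-\gamma^{-\alpha})\big].
\]
Choose $\gamma=t^{-1/(1+\alpha)}$. The claim follows because $s$ can approach $1$ and $\alpha/(1+\alpha)$ can approach $\beta$.
\end{proof}

The lemma has a second consequence. For all $k$ and all $p<\infty$,
\begin{equation}\label{eq:smooth}
\sup\{\|\partial_z^k\Gamma(z)\|_p:\ \operatorname{Re}z\in I,\ \im z>0\}<\infty .
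\end{equation}
To see this, let $\im z=\eta$ and take $\gamma=\eta^\epsilon$. On the disk of radius $\eta/2$ around $z$, the difference $\Gamma-\hat\Gamma$ is $O(\eta^\infty)$ in $L^p$, by interpolation between $L^2$ and $L^\infty$. For small $\epsilon$, Cauchy's estimates give $\|\partial_z^{k+1}\Gamma\|_p=O(\eta^{-1/2})$. Integration over $\eta$ gives Eq.~\eqref{eq:smooth}.

\section{The ramp from the sum over cycles}\label{a:ramp}

Let $\Omega$ be the convex set of pairs $(z,z')$ with real parts in the interior of $I$ and with $0<\im z<Y$ and $0<-\im z'<Y$. The large constant $Y$ is fixed before $W_0$. In this Appendix a prime refers to $z'$. Call a function \emph{regular} if it is holomorphic on $\Omega$ and each of its derivatives is bounded. With $l_z(x)=\ln(x-z)$, the aim is to show that
\begin{equation}\label{eq:kernel}
\mathcal C_1(l_z,l_{z'})+2\ln(z-z')\quad\text{and}\quad m_1(l_z)\quad\text{are regular.}
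\end{equation}
Both are holomorphic by Proposition~\ref{p:exp}. It thus suffices to compute them in the \emph{far region} $\im z,-\im z'>Y/2$ and to continue the result to $\Omega$.

\subsection{Contribution of one cycle}

Attach $K-1$ branches of depth $n$ to each site of an $\ell$-cycle. For this graph write $\ln\mathcal Z=\ell A_n+B_{\ell,n}$, where $A_n=\lim_{\ell\to\infty}\ell^{-1}\ln\mathcal Z$. For polynomials, locality gives $B_{\ell,n}=B_\ell$ for large $n$.

For $l_z$ and $l_{z'}$, the coefficient of $z^{-j}z'^{-k}$ in $B_{\ell,n}$ is bounded by $C^{j+k}$ and vanishes for $\ell>2(j+k)+1$. In the far region, the sum in Eq.~\eqref{eq:cycles} therefore converges absolutely, with $B_\ell=\lim_nB_{\ell,n}$. It still gives $m_1$ and $\mathcal C_1$.

Eliminating the branches leaves the diagonal entries $y_i=\mu_i-z-\sum_{j=1}^{K-1}\Gamma_{ij}\in\mathbb C_-$ on the cycle. Let $F_y(w)=1/(y-w)$, let $w_i=F_{y_i}(w_{i-1})$ be the periodic orbit in $\mathbb C_+$, and put $P=\prod_iw_i$. The multiplier of this orbit is $P^2$, and $|P|<1$. The determinant of the cycle is the trace of its transfer matrix minus two, namely
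\begin{equation}\label{eq:det}
P+P^{-1}-2=P^{-1}(1-P)^2 .
\end{equation}
The determinant of a branch is $\prod_x\Gamma_x^{-1}$. It reweights the law of the pair $(\Gamma,\Gamma')$ at the root into a functional $\nu_n$, which obeys
\begin{equation}\label{eq:nu}
\nu_{n+1}(\phi)\propto\E_\mu\,\nu_n^{\otimes K}\big[\Gamma^{-a}\,\Gamma'^{-a'}\phi(\Gamma,\Gamma')\big],\qquad\nu_{n+1}(1)=1 .
\end{equation}
On the right, $\Gamma$ and $\Gamma'$ are expressed through the $K$ children.

\subsection{Transfer operators}

Identify $\mathbb C_+\times\mathbb C_-$ with the bidisk by Cayley transforms, and let $\mathcal H$ be its Hardy space. Let $\mathcal P_k$ be the Banach space of holomorphic functions that grow at most as the $k$th inverse power of the distance to the boundary. Call such functions \emph{tempered}, also when they take values in a Banach space or depend on several pairs.

Call a functional regular if its moments are regular and decay faster than any power of their order, uniformly on $\Omega$ and after any number of $(z,z')$ derivatives. Equivalently, the functional and each of its derivatives are uniformly bounded on every $\mathcal P_k$. It acts termwise on the Taylor series of any tempered function and produces a regular function. The true law of $(\Gamma,\Gamma')$ is regular, by Eqs.~\eqref{eq:expmom} and~\eqref{eq:smooth}. The explicit dependence of the recursion on $z$ preserves regularity, since $z$ enters only through $z+\Gamma_1$.

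Let $\nu$ be a normalized regular functional that reduces to the true law at $a=a'=0$. Let $\langle\cdot\rangle$ average over $\mu$ and apply $\nu$ to each attached branch. Introduce
\begin{equation}
\chi_y(w)=F_y(w)\,\frac{w+i}{F_y(w)+i}=\frac{i(w+i)}{w-y+i},
\end{equation}
and define $\chi'$ with $-i$ in place of $i$. Then $|\chi_y|^{\pm1}\le1+|y|$, and the product of the $\chi$'s along the orbit is $P$. For integers $m,n\ge0$ with $m+n\le2$, set
\begin{equation}
(T_{mn}\phi)(w,w')=\mathcal N^{-1}\big\langle\chi_y(w)^{m-a}\,\chi'_{y'}(w')^{n-a'}\,\phi\big(F_y(w),F_{y'}(w')\big)\big\rangle .
\end{equation}
The scalar $\mathcal N$ is chosen so that the leading eigenvalue of $T_{00}$ is one.

Before averaging, these are weighted composition operators. By Littlewood's subordination theorem and the Schwarz--Pick lemma, they are tempered functions of $(y,y')$ as operators on $\mathcal H$ and on each $\mathcal P_k$. Moreover, $|F_{y_1}|\le1/|\im y_1|$. Hence $F_{y_2}\circ F_{y_1}$ maps $\mathbb C_+$ into a compact subset, whose inverse distance to the boundary has tempered growth. A product of two such operators is therefore tempered in the trace norm on $\mathcal H$, and also as a map $\mathcal P_k\to\mathcal H$. After averaging, all these operators and products are regular in the corresponding norms.

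At $a=a'=0$, Eqs.~\eqref{eq:expmom} and~\eqref{eq:close} show that $T_{mn}$ tends in norm to its clean value as $W\to0$, uniformly on $\Omega$. (Away from the real axis, the resolvent identity suffices.) The clean operator has a compact square and is triangular in the Taylor expansion at $(\zeta,\zeta')$, where now $\zeta=\zeta(z)$. Its nonzero eigenvalues are
\begin{equation}
\zeta^{m+2j}\,\zeta'^{\,n+2k},\qquad j,k\ge0 .
\end{equation}
On the compact closure of $\Omega$ we have $\im\zeta>0>\im\zeta'$ and $|\zeta|,|\zeta'|\le K^{-1/2}$. Perturbation theory then gives the following for small $W$.
\begin{enumerate}
\item[(a)] The leading eigenvalue of each $T_{mn}$ is simple and isolated. In particular, $\mathcal N$ is well defined and regular.
\item[(b)] Each $1-KT_{mn}$ has a regular inverse, provided that for $T_{11}$ the leading eigenvalue is projected out.
\item[(c)] In the far region each $KT_{mn}$ has spectral radius below one, provided that for $T_{00}$ the leading eigenvalue is projected out.
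\end{enumerate}
The nilpotent terms do not affect these statements.

We can now construct the appropriate $\nu$. Let $T$ be $T_{00}$ at $a=a'=0$. At a fixed point of Eq.~\eqref{eq:nu}, the coefficients of $a$, $a'$ and $aa'$ each satisfy an equation $\nu_\bullet\circ(1-KT)=s_\bullet$. The source $s_\bullet$ annihilates constants. It is built from the preceding coefficients and tempered weights, so it is regular if they are. The identity
\begin{equation}
(1-KT)^{-1}=1+KT+K^2(1-KT)^{-1}T^2
\end{equation}
and (b) show that this inverse is regular on every $\mathcal P_k$ with $k\ge1$. The three equations thus determine a regular fixed point $\nu$.

In the far region, the coefficients of $\nu_n$ obey the corresponding affine recursions, whose operators and sources converge. By (c), they converge one after another to those of $\nu$.

\subsection{Summation over the cycle length}

A weighted composition operator whose map has relatively compact image has trace $\chi(w_*)/(1-F'(w_*))$, where $\chi$ is the weight and $w_*$ the fixed point~\cite{Ruelle}. Therefore
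\begin{equation}
\Tr T_{mn}^\ell=\mathcal N^{-\ell}\Big\langle\frac{P^{m-a}P'^{\,n-a'}}{(1-P^2)(1-P'^2)}\Big\rangle .
\end{equation}
Let $c_{mn}$ be the Taylor coefficients of $(1-P^2)(1-P'^2)(1-P)^{2a}(1-P')^{2a'}$. In particular, $c_{00}=1$ and $c_{11}=4aa'$. Equation~\eqref{eq:det} gives
\begin{equation}\label{eq:split}
e^{B_\ell}=\sum_{m+n\le2}c_{mn}\Tr T_{mn}^\ell+\mathcal R_\ell,\qquad\mathcal R_\ell=\mathcal N^{-\ell}\big\langle P^{-a}P'^{-a'}\varrho(P,P')\big\rangle,
\end{equation}
where $\varrho$ is holomorphic and
\begin{equation}
|\varrho(P,P')|\le\frac{C(|P|^3+|P'|^3)}{(1-|P|)(1-|P'|)} .
\end{equation}
The factor $\mathcal N^{-\ell}$ is the correct normalization because, at any large finite depth, it makes the right-hand side tend to one as $\ell\to\infty$. This follows from (c) and the next estimate.

To bound $\mathcal R_\ell$, divide the cycle into blocks of $j$ consecutive sites. Let $\theta^2\le1$ be the Lipschitz constant of the map of a block in the hyperbolic metric. Then $|P|\le\prod\theta$. In the clean case, $u(F_y(w))=\zeta+\zeta^2u(w)$. The image of a block then has diameter $O(K^{-j})$, so $\theta^3=O(K^{-3j/2})$. Fix $j$ large and then $W_0$ small, so that $\E\theta^3\le K^{-j}/2$, and likewise for $\theta'$.

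Write $\ln P=\sum_i\ln\chi_{y_i}$, and bound $1/(1-|P|)$ using two adjacent sites. Any fixed derivative of any coefficient of $\mathcal R_\ell$ is then a sum of polynomially many terms in $\ell$. In each term, only a bounded number of sites carry a growing weight or a functional other than the true law. Use $\theta\le1$ on the blocks containing these sites, and average first over the other blocks, which are independent. The result is $O(\ell^CK^{-\ell}2^{-\ell/j})$. Hence $\sum_\ell K^\ell\mathcal R_\ell/2\ell$ is regular.

Next let $\mathsf T$ be any of the $T_{mn}$, with the leading eigenvalue projected out for $T_{00}$ and $T_{11}$. In the far region, for $\partial=\partial_z$ or $\partial_{z'}$,
\begin{equation}
\partial\sum_{\ell\ge3}\frac{K^\ell}{2\ell}\Tr\mathsf T^\ell=\frac{K^3}{2}\Tr\big[\mathsf T^2(1-K\mathsf T)^{-1}\partial\mathsf T\big].
\end{equation}
The right-hand side is regular by (b). Since $\Omega$ is convex, the sum itself continues to a regular function.

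The leading eigenvalue of $T_{00}$ cancels the $-1$ in Eq.~\eqref{eq:cycles}. Only the leading eigenvalue $\lambda_*$ of $KT_{11}$ at $a=a'=0$ remains. It contributes
\begin{equation}
aa'\big[-2\ln(1-\lambda_*)-2\lambda_*-\lambda_*^2\big].
\end{equation}

\subsection{Ward identity}

Let $\phi$ be the eigenfunction for $\lambda_*$ obtained by spectral projection of the constant $1$, and let $\hat\phi=\phi/[(w+i)(w'-i)]$. The eigenvalue equation reads
\begin{equation}
K\,\E\big[\Gamma\Gamma'\hat\phi(\Gamma,\Gamma')\,\big|\,\Gamma_1,\Gamma_1'\big]=\lambda_*\hat\phi(\Gamma_1,\Gamma_1').
\end{equation}
The recursion implies $\Gamma-\Gamma'=\Gamma\Gamma'[z-z'+\sum_j(\Gamma_j-\Gamma_j')]$. Multiplying by $\hat\phi(\Gamma,\Gamma')$ and averaging gives
\begin{equation}
(1-\lambda_*)\,\E[(\Gamma-\Gamma')\hat\phi]=(z-z')\,\E[\Gamma\Gamma'\hat\phi].
\end{equation}
Both averages are regular. In the clean case $\phi(\zeta,\zeta')=1$, so they are bounded away from zero for small $W$. Therefore $\ln(1-\lambda_*)-\ln(z-z')$ is regular. This proves Eq.~\eqref{eq:kernel}.

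\begin{proof}[Proof of Proposition~\ref{p:ramp}]
Let $f^\eta(x)=(2\pi i)^{-1}\int f_t(E)(x-E-i\eta)^{-1}dE$. As $\eta\downarrow0$, it converges in every $C^k$ to the part of $f_t$ made of waves $e^{-isx}$ with $s>0$. This part differs from $f_t$ by $O(t^{-\infty})$ in $C^k$. By Proposition~\ref{p:exp}, we may therefore use $f^\eta$ in place of $f_t$.

With $z=E+i\eta$ and $z'=E'-i\eta$,
\begin{equation}
\mathcal C_1(f^\eta,\overline{f^\eta})=\frac1{4\pi^2}\iint f_t(E)\,\overline{f_t(E')}\;\partial_z\partial_{z'}\mathcal C_1(l_z,l_{z'})\,dE\,dE'.
\end{equation}
The regular part of the kernel contributes $O(t^{-\infty})$, by integration by parts. The same argument gives $m_1(f_t)=O(t^{-\infty})$.

The singular part is $-2/(z-z')^2=2\int_0^\infty s\,e^{is(z-z')}ds$. With $\hat g(s)=\int g(E)e^{isE}dE$, its contribution tends to
\begin{equation}
\frac1{2\pi^2}\int_0^\infty s\,|\hat g(s-t)|^2\,ds=\frac t\pi\int g^2\,dE+O(t^{-\infty}),
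\end{equation}
by Plancherel's theorem and the evenness of $|\hat g|^2$.
\end{proof}

\end{document}
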